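\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbf E}}
\newcommand{\al}{{\alpha}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\nn}{{\mathfrak n}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cA}{{\mathcal A}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Res}{Res}
\numberwithin{equation}{section}

\begin{document}
\title{Arctic curves of the octahedron equation on a cylinder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the octahedron equation with positive initial data that are invariant under the translation $(2,2)$ and otherwise arbitrary. They include the $m$-toroidal data of Di Francesco and Soto-Garrido, as well as random, almost periodic and unbounded data. We express the average height function of the associated Aztec diamond exactly in terms of a Jacobi matrix. For a diamond of order $2N$ we then evaluate it up to an error $O(\log N)$, which is uniform in the data and optimal. A limit shape exists if and only if the Jacobi matrix has a limiting eigenvalue distribution, and its facets are in bijection with the gaps of that distribution. There may be infinitely many of them.
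\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The octahedron equation, or $A_\infty$ $T$-system, evolves a function $T_{i,j,k}$ of a position $(i,j)\in\Z^2$ in a discrete time $k$. By a theorem of Speyer \cite{Sp}, its solution with flat initial data is the partition function of weighted dimers on the Aztec diamond \cite{EKLP}. The behavior of the solution for large $k$ is thus tied to the arctic circle phenomenon \cite{JPS,CEP} and to the phases of dimer models \cite{KOS,KO}.

Di Francesco and Soto-Garrido \cite{DS} solved the equation for \emph{$m$-toroidal} initial data, which have the two periods $(2,2)$ and $(m,-m)$. They showed that the dimer density then has a rational generating function, given by a linear system of size $4m$. From its denominator they computed arctic curves for $m\le4$, and they predicted $m-1$ inner facets for generic data.

This picture was established by Berggren \cite{Ber}, together with the limit shape and the local statistics, after the two-periodic case had been treated in \cite{CJ,DK}. Limit shapes are now known for general doubly periodic weights \cite{BB,BdT}, for the quasi-periodic weights attached to an M-curve \cite{BdT,BoB}, and for other domains \cite{BBG}; see also \cite{DV,Pi}. The formula of \cite{BdT} for the inverse Kasteleyn matrix even covers arbitrary weights at finite size. The asymptotic results, however, rest on a fixed compact spectral curve, and they produce finitely many facets.

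Less is known beyond that setting. Limit shapes for one-periodic random weights were found in \cite{BPZ} by means of Schur generating functions, and other disordered dimer models are studied in \cite{DvP,MT}. Closest to the present work, Shea \cite{Sh} glues two different two-periodic weightings along a line. When the line is off center, the limit shape on the smaller side is in general left as a conjecture there.

In this paper we keep the period $(2,2)$ and drop the period $(m,-m)$, with no assumption in its place. We call such data \emph{cylindrical}, and attach to them a Jacobi matrix $H$ with spectrum in $[0,1]$. Our main result, Theorem \ref{main}, concerns the height $h_N(\ell,a)$ on the diagonal $i-j=2\ell$ of a diamond of order $2N$. It states that
$$\big|\langle h_N(\ell,a)\rangle-N\,\hh(\nu_{\ell,N},a/N)\big|\le C\log N .$$
Here $\hh$ is explicit, $N\nu_{\ell,N}$ counts the eigenvalues of an $\ell\times\ell$ block of $H$, and $C$ is an absolute constant. From this we determine all the limit shapes and arctic curves of cylindrical data.

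The proof stays within the linearized octahedron equation, as in \cite{DS}, and uses no Kasteleyn matrix. Several of its ingredients are borrowed. Products of eigenfunctions are the classical way to solve a linearized integrable equation. The scalar double integrals that we reach are of the kind met for Gelfand--Tsetlin patterns \cite{Me}, and their saddle points are located by a lemma of Biane \cite{Bi}. Our bound on linear statistics is in the spirit of \cite{BrD}.

The sections are arranged as follows.

Section 2 reviews the $T$-system and its dimer solution, and introduces the height as an integrated density.

In Section 3 we construct $H$ and derive an exact formula for the average height.

Section 4 contains the main theorem and the phase diagram. As examples we treat $m$-toroidal, random and almost periodic data, and we obtain the limit shape of the model of \cite{Sh} on both sides of the interface.

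In Section 5 we discuss what remains open. We also show that the period $(2,\pm2)$ is necessary for the finiteness property on which \cite{DS} relies. The appendix proves that the error $\log N$ is attained.

\section{$T$-system, dimers and integrated density}

\subsection{The $T$-system}

We study the equation
\begin{equation}\label{Tsys}
T_{i,j,k+1}T_{i,j,k-1}=T_{i+1,j,k}T_{i-1,j,k}+T_{i,j+1,k}T_{i,j-1,k}
\end{equation}
for variables indexed by the points of $\Z^3$ with odd coordinate sum. Positive initial values $t_{i,j}$ are prescribed on the planes $k=0,1$. We mostly use the coordinates $p=i-j$, $q=i+j$, and write $T(p,q,k)$ and $t(p,q)$. A \emph{face} $(p,q)$ is called even or odd according to the common parity of $p$ and $q$. The odd faces carry the plane $k=0$.

Outside Section 3, $C$ and $c$ denote positive constants that may change from line to line.

\subsection{Dimer formulation}

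The Aztec graph $\cA(p_0,q_0,n+1)$ of order $n$ lives in the square $|p-p_0|,|q-q_0|\le n$. Its vertices are the integer points with $p+q$ odd, joined by the steps $(\pm1,\pm1)$. The other integer points of the square are its faces. Given a perfect matching, let $D(p,q)$ be the number of dimers bordering the face $(p,q)$.

\begin{thm}[\cite{Sp}]
$T(p_0,q_0,n+1)$ is the sum, over the perfect matchings of $\cA(p_0,q_0,n+1)$, of the weights $\prod_{\rm faces}t(p,q)^{1-D(p,q)}$.
\end{thm}

We write $\langle\cdot\rangle$ for the average with respect to these weights.

\subsection{Density and height}

The density of \cite{DS} at a face $(p',q')$ is
$$\rho(p,q,k)=\frac{\partial\log T(p,q,k)}{\partial\log t(p',q')}.$$
It equals $\langle1-D(p',q')\rangle$ if the face belongs to $\cA(p,q,k)$, and it vanishes otherwise. Differentiating \eqref{Tsys} gives
\begin{equation}\label{lin}
\begin{split}
\rho(p,q,k+1)+\rho(p,q,k-1)&=L\,\big(\rho(p+1,q+1,k)+\rho(p-1,q-1,k)\big)\\
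&\quad+R\,\big(\rho(p-1,q+1,k)+\rho(p+1,q-1,k)\big),
\end{split}
\end{equation}
where $L=L(p,q,k)$ and $R=1-L$ are determined by
$$\frac LR=\frac{T(p+1,q+1,k)\,T(p-1,q-1,k)}{T(p-1,q+1,k)\,T(p+1,q-1,k)} .$$

The odd faces of a graph of order $n$ form an $n\times n$ array, on which $D-1$ is an alternating sign matrix \cite{EKLP}. That is, each row and column has sum $1$, and all its partial sums are $0$ or $1$.

\begin{defn}
On the graph $\cA(0,2N,2N+1)$, for integers $|\ell|\le N$ and $0\le a\le N$, the height is
$$h_N(\ell,a)=\sum_{\substack{(p,q)\ {\rm odd}\\ p>2\ell,\ q>4(N-a)}}\big(D(p,q)-1\big).$$
\end{defn}

Thus $-\langle h_N\rangle$ is the sum of the density over a quadrant. The function $h_N$ is nonnegative, and changes by at most $2$ when $\ell$ or $a$ changes by $1$. Up to a constant factor and a deterministic shift, it is the usual domino height function \cite{EKLP}.

The reflection $p\to-p$ turns $h_N(\ell,a)$ into $2a-h_N(-\ell,a)$, so we only treat the half $\ell\ge0$. Taking even orders is no restriction either. A graph of order $2N-1$ arises when $T(0,2N,2N+1)$ is expanded on the planes $k=1,2$, and by \eqref{Tsys} this only changes the sign of the densities at odd faces.

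\begin{lemma}\label{conc}
For any positive initial data and $s>0$, the probability that $|h_N(\ell,a)-\langle h_N(\ell,a)\rangle|>s\sqrt N$ is at most $2e^{-cs^2}$.
\end{lemma}
\begin{proof}
The argument of \cite{CEP} applies. The weight of a matching is the exponential of an affine function of the heights. Hence conditional laws are stochastically increasing in the conditioned heights, and they commute with adding a constant. Reveal the heights one at a time, along a path of length $O(N)$ from the boundary to the given face. The resulting martingale has bounded increments, and Azuma's inequality gives the claim.
\end{proof}

\section{Cylindrical initial data I: exact solution}

\subsection{The coefficients and the Jacobi matrix}

\begin{defn}
Positive initial data are cylindrical if $t_{i+2,j+2}=t_{i,j}$, that is, if $t(p,q+4)=t(p,q)$. For such data we put $r_p=t(p,1)/t(p,-1)$ for odd $p$, $r_p=t(p,0)/t(p,-2)$ for even $p$, and
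$$\lambda_p=\frac{r_{p+1}}{r_{p+1}+r_{p-1}},\qquad\mu_p=1-\lambda_p,\qquad\gamma_p=\sqrt{\mu_p\lambda_{p+1}}\qquad(p\in\Z).$$
\end{defn}

Every sequence $(\lambda_p)$ in $(0,1)$ arises in this way. The parameters called $\lambda_i,\mu_i$ in \cite{DS} are our $\lambda_{2i},\lambda_{2i+1}$. The next lemma is proved there for $m$-toroidal data.

\begin{lemma}\label{coef}
For cylindrical data, $L(p,q,k)$ equals $\lambda_p$ if $q+k\equiv0$ and $\mu_p$ if $q+k\equiv2$ modulo $4$.
\end{lemma}
\begin{proof}
The solution has period $4$ in $q$, so the right side of \eqref{Tsys} has period $2$. The ratio $T(p,q,k)/T(p,q-2,k)$ is therefore inverted both by $q\to q+2$ and by $k\to k+2$. So it equals $r_p^{\pm1}$ for $q+k\equiv\pm1$ modulo $4$. Substitute this in $L/R$.
\end{proof}

Let $J$ act on square-summable sequences by $(Jg)_p=\gamma_pg_{p+1}+\gamma_{p-1}g_{p-1}$. We define $H$ as the restriction of $1-J^2$ to the odd integers:
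\begin{equation}\label{Hdef}
H_{p,p}=\lambda_{p-1}\lambda_p+\mu_p\mu_{p+1},\qquad H_{p,p+2}=H_{p+2,p}=-\gamma_p\gamma_{p+1}\qquad(p\ {\rm odd}).
\end{equation}
Let $\chi$ be the projection on the sites $1,3,\dots,2\ell-1$, and let $H_\ell=\chi H\chi$, viewed as an $\ell\times\ell$ matrix.

Summing the inequalities $2\gamma_p|g_pg_{p+1}|\le\mu_p|g_p|^2+\lambda_{p+1}|g_{p+1}|^2$ gives $\|J\|\le1$, and shows that finite truncations of $J$ have norm $<1$. Also $Jg\ne0$ for finitely supported $g\neq0$. Hence $0\le H\le1$, and every finite truncation of $H$ has its eigenvalues in $(0,1)$.

\subsection{Integrated density: exact derivation}

For a function $F(x,w)$ we write
$$[F]=\frac1{(2\pi\ii)^2}\oint dx\oint dw\ \frac{F(x,w)}{(w-x)^2},$$
where $x$ runs counterclockwise over a small circle around $0$, and $w$ over a large one.

\begin{thm}\label{exact}
For all cylindrical data and $0\le\ell,a\le N$,
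\begin{equation}\label{exacteq}
\langle h_N(\ell,a)\rangle=\left[\frac{w^a(1-w)^{N-a}}{x^a(1-x)^{N-a}}\ \det\Big(\chi\,\frac{x-H}{w-H}\,\chi\Big)\right],
\end{equation}
where the determinant has size $\ell$.
\end{thm}

We first recast the left side as the solution of a boundary value problem. Until the end of the proof we shift the index $p$ by $2\ell$, so that the quadrant is $\{p>0,\,q>q_1\}$ with $q_1=4(N-a)$. For $\al,\beta\ge0$ with $p+\al+\beta$ even, let $U(p,\al,\beta)$ be the average of $\sum(D-1)$ over the odd faces of this quadrant, in the graph $\cA(p,q_1+\al-\beta,\al+\beta+1)$. We want $U(-2\ell,2a,2N-2a)$.

Put
$$\overline U(p,\al,\beta)=\begin{cases}\lambda_pU(p+1,\al,\beta)+\mu_pU(p-1,\al,\beta)&(\al\ \text{even}),\\ \mu_pU(p+1,\al,\beta)+\lambda_pU(p-1,\al,\beta)&(\al\ \text{odd}).\end{cases}$$
By Lemma \ref{coef}, equation \eqref{lin} becomes
\begin{equation}\label{wave}
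U(p,\al+1,\beta+1)+U(p,\al,\beta)=\overline U(p,\al+1,\beta)+\overline U(p,\al,\beta+1).
\end{equation}
For $\al=0$ the quadrant contains no odd face of the graph. For $\beta=0$ it contains exactly the columns with positive abscissa, and each has sum $1$. Hence
\begin{equation}\label{bc}
U(p,0,\beta)=0,\qquad U(p,\al,0)=\min\Big(\al,\max\Big(0,\frac{\al+p}2\Big)\Big).
\end{equation}
By induction on $\al+\beta$, equations \eqref{wave} and \eqref{bc} determine $U$.

Next we construct solutions of \eqref{wave}. Let $c^2+s^2=1$ with $cs\ne0$. A \emph{wave} at $(c,s)$ is a sequence of vectors $v_p=(\sqrt{\lambda_p}f_p,\sqrt{\mu_p}\,g_p)^t$ such that
\begin{equation}\label{rec}
\begin{pmatrix}\sqrt{\mu_{p+1}}\,f_{p+1}\\ \sqrt{\lambda_{p+1}}\,g_{p+1}\end{pmatrix}=\begin{pmatrix}c&-s\\ s&c\end{pmatrix}\begin{pmatrix}\sqrt{\lambda_p}\,f_p\\ \sqrt{\mu_p}\,g_p\end{pmatrix}.
\end{equation}
Then $v_p=\Phi_pv_0$ with $\det\Phi_p=1$. The entries of $\Phi_p$ are homogeneous polynomials of degree $|p|$ in $(c,s)$, even in $s$ on the diagonal and odd in $s$ off it. Tildes will refer to a second point $(\tilde c,\tilde s)$. We set
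$$x=s^2,\qquad w=\tilde s^2,\qquad X=\tilde s/s,\qquad Y=\tilde c/c,$$
and $\Gamma_\al=\diag(Y,X)$ for even $\al$, $\Gamma_\al=\diag(X,Y)$ for odd $\al$.

\begin{lemma}\label{plane}
For any waves $v$ and $\tilde v$, the function $X^\al Y^\beta\det(\Gamma_\al v_p,\tilde v_p)$ solves \eqref{wave}.
\end{lemma}
\begin{proof}
Put $A_p=\sqrt{\lambda_p\mu_p}f_p\tilde g_p$ and $B_p=\sqrt{\lambda_p\mu_p}\,g_p\tilde f_p$. The determinant is $W^0_p=YA_p-XB_p$ for even $\al$, and $W^1_p=XA_p-YB_p$ for odd $\al$. Omitting the index $p$ on the right, \eqref{rec} gives
\begin{align*}
A_{p+1}&=c\tilde cA-s\tilde sB+\lambda\,c\tilde s\,f\tilde f-\mu\,s\tilde c\,g\tilde g,\\
B_{p+1}&=c\tilde cB-s\tilde sA+\lambda\,s\tilde c\,f\tilde f-\mu\,c\tilde s\,g\tilde g .
\end{align*}
The same formulas give $A_{p-1},B_{p-1}$ when the displayed $(\lambda,\mu)$ is replaced by $(-\mu,-\lambda)$. It follows that
$$\lambda W^0_{p+1}+\mu W^0_{p-1}=A-XYB,\qquad\mu W^1_{p+1}+\lambda W^1_{p-1}=XYA-B .$$
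For even and odd $\al$ respectively, \eqref{wave} reduces to the identities
\begin{align*}
XYW^1+W^0&=X(XYA-B)+Y(A-XYB),\\
XYW^0+W^1&=X(A-XYB)+Y(XYA-B).\qedhere
\end{align*}
\end{proof}

Waves are eigenfunctions of $J$. Indeed, \eqref{rec} at $p$ and at $p-1$ gives
\begin{equation}\label{rot}
\begin{pmatrix}sf_p\\ cg_p\end{pmatrix}=\begin{pmatrix}\sqrt{\lambda_p}&-\sqrt{\mu_p}\\ \sqrt{\mu_p}&\sqrt{\lambda_p}\end{pmatrix}\begin{pmatrix}\sqrt{\lambda_{p+1}}\,g_{p+1}\\ \sqrt{\mu_{p-1}}\,g_{p-1}\end{pmatrix}.
\end{equation}
The second row says that $Jg=cg$, so $Hg=xg$ on the odd sites. The first row recovers $f$ from $g$. By comparing dimensions, every solution of $Jg=cg$ comes from a wave. Taking determinants in \eqref{rot}, we also get
\begin{equation}\label{wron}
\det(\Gamma_0v_p,\tilde v_p)=\frac{\gamma_{p-1}\gamma_p}{sc}\,\big(g_{p+1}\tilde g_{p-1}-g_{p-1}\tilde g_{p+1}\big).
\end{equation}

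\begin{proof}[Proof of Theorem \ref{exact}]
For large $w$, let $\tilde g^\pm$ be the solution of $J\tilde g=\tilde c\tilde g$ that is square-summable at $\pm\infty$, normalized by $\tilde g^\pm_0=1$. Let $\tilde v^\pm$ be the corresponding wave. Each ratio $\tilde g^\pm_{p\pm1}/\tilde g^\pm_p$ is a positive multiple of the corner entry of the resolvent of $J$ on a half-line. It is therefore odd in $\tilde c$, with a simple zero at infinity. Define
$$M=X^\al Y^\beta\,\Gamma_\al\Phi_p\Gamma_0^{-1},\qquad F^\mp(p,\al,\beta)=\frac{\det(M\tilde v_0^\pm,\tilde v_p^\mp)}{\det(\tilde v_0^\pm,\tilde v_0^\mp)} .$$
Here $\det(\tilde v_0^+,\tilde v_0^-)=\gamma_0(\tilde g^+_1-\tilde g^-_1)/\tilde s\sim-\tilde c/\tilde s$ does not vanish. By Lemma \ref{plane}, both $F^\pm$ solve \eqref{wave}. We show that $[F^-]$ satisfies \eqref{bc}, and then identify $F^-$.

\smallskip\noindent\emph{Step 1: $F^\pm$ are functions of $x$ and $w$.}
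Let $\sigma_3=\diag(1,-1)$. Since $p+\al+\beta$ is even, $M$ is unchanged by $s\to-s$ and by $c\to-c$. The change $\tilde s\to-\tilde s$ sends $M$ to $\sigma_3M\sigma_3$ and $\tilde v_p^\pm$ to $-\sigma_3\tilde v^\pm_p$. The change $\tilde c\to-\tilde c$ does the same, with an extra factor $(-1)^p$ in both. In each case $F^\pm$ is unchanged.

The entries of $M$ are $X^{m_{ij}}Y^{n_{ij}}(\Phi_p)_{ij}$, where
$$|m_{ij}-\al|\le1,\qquad|n_{ij}-\beta|\le1,\qquad m_{11}+m_{22}=2\al .$$
So $F^\pm$ is rational in $x$, with finite poles only at $0$ and $1$. An even function of $s$ has no simple pole at $s=0$, and likewise for $c$. Hence there is no pole at $x=0$ if $\al=0$, and none at $x=1$ if $\beta=0$. In particular $[F^\pm](p,0,\beta)=0$.

\smallskip\noindent\emph{Step 2: $[F^-]+[F^+]=\al$.}
We have $F^-+F^+=\tr(M\tilde\Phi_p^{-1})$. This is even in $\tilde s$ and in $\tilde c$, with exponents at least $-1$, so it is a polynomial in $w$. The $w$-integral is its derivative at $w=x$. As $\det\tilde\Phi_p=1$, that derivative is
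$$\sum_{i,j}\Big(\frac{m_{ij}}{2x}-\frac{n_{ij}}{2(1-x)}\Big)(\Phi_p)_{ij}(\Phi_p^{-1})_{ji}.$$
Each product $(\Phi_p)_{ij}(\Phi_p^{-1})_{ji}$ is a polynomial in $x$ that equals $\delta_{ij}$ at $x=0$. The residue at $0$ is thus $(m_{11}+m_{22})/2=\al$.

\smallskip\noindent\emph{Step 3: the boundary $\beta=0$.}
There is no pole at $x=1$, so we may take both circles large, with $|x|<|w|$. Choose the branches for which $s/c$ and $\tilde s/\tilde c$ tend to $\ii$. Then $X/Y$, $c^{-|p|}\Phi_p$ and $\tilde c^{\,\pm p}\tilde v_p^\pm$ are holomorphic in $(1/x,1/w)$ near $(0,0)$. For $p\le0$, $F^-$ is therefore $Y^{\al+p}$ times such a function. Since $Y^2=(1-w)/(1-x)$, we get
$$F^-=(w/x)^{m}\sum_{k,l\ge0}b_{kl}\,x^{-k}w^{-l},\qquad m=\frac{\al+p}2 .$$
Here $b_{00}=1$, because $F^-=1$ at $x=w$. Multiply by $(w-x)^{-2}=(xw)^{-1}\sum_{j\ge1}j(x/w)^j$. Only the term with $k=l=0$ and $j=m$ survives the integration, so $[F^-]=\max(0,(\al+p)/2)$ for $p\le0$. In the same way $[F^+]=\max(0,(\al-p)/2)$ for $p\ge0$. Together with Step 2, this proves \eqref{bc}. Hence $U=[F^-]$.

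\smallskip\noindent\emph{Step 4: the determinant.}
Let $p=-2\ell$, $\al=2a$ and $\beta=2N-2a$. Then $X^\al Y^\beta$ is the scalar factor in \eqref{exacteq}, and the case $\ell=0$ is clear. For $\ell>0$, $\chi$ now projects on the sites $p+1,\dots,-1$. Let $H(w)$ be the $\ell\times\ell$ matrix by which $H$ acts on these sites under the boundary conditions
$$g_1=\frac{\tilde g_1^+}{\tilde g^+_{-1}}\,g_{-1},\qquad g_{p-1}=\frac{\tilde g^-_{p-1}}{\tilde g^-_{p+1}}\,g_{p+1}.$$
Every vector in the range of $(w-H)^{-1}\chi$ is square-summable and solves $Hg=wg$ at the other sites. It thus obeys both conditions, and $\chi(w-H)^{-1}\chi=(w-H(w))^{-1}$.

Consider the wave $v$ with $\Gamma_0v_0=\tilde v_0^+$. We have $XY(sf_0,cg_0)=(\tilde s\tilde f_0^+,\tilde c\tilde g_0^+)$, so by \eqref{rot} its component $g$ obeys the first condition. Rescale $v$ so that $g_{-1}=1$. By \eqref{wron},
$$X^{-\al}Y^{-\beta}F^-=\frac{\det(\Gamma_0v_p,\tilde v^-_p)}{\det(\Gamma_0v_0,\tilde v^-_0)}=\kappa(w)\Big(g_{p-1}-\frac{\tilde g^-_{p-1}}{\tilde g^-_{p+1}}\,g_{p+1}\Big),$$
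where $\kappa(w)$ does not depend on $x$. By the three-term recursion $Hg=xg$, the last bracket is a constant multiple of $\det(x-H(w))$. The left side is $1$ at $x=w$. Hence it equals
\begin{equation*}
\frac{\det(x-H(w))}{\det(w-H(w))}=\det\big(1+(x-w)\chi(w-H)^{-1}\chi\big)=\det\Big(\chi\frac{x-H}{w-H}\chi\Big).\qedhere
\end{equation*}
\end{proof}

\begin{example}
For $a=1$ and $\ell=N-1$, the residues give $\langle h_N(N-1,1)\rangle=\det H_{N-1}$. This is the probability that the entry $1$ in the last column of the alternating sign matrix lies in one of the top two rows. For uniform data it equals $N/4^{N-1}$, in agreement with the binomial law of that entry.
\end{example}

\subsection{Reduction to a scalar integral}

The $w$-integral in \eqref{exacteq} extracts one coefficient of the expansion at infinity, and so involves finitely many entries of $H$. We may therefore replace $H$ by a large finite truncation $\hat H$. Let $\psi_\xi$ be its orthonormal eigenvectors, indexed by its eigenvalues $\xi\in(0,1)$, which are simple.

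Choose a random set $\Xi$ of $\ell$ eigenvalues, with probability equal to the square of $\det(\psi_\xi(p))$, where $\xi\in\Xi$ and $p=1,3,\dots,2\ell-1$. By the Cauchy--Binet formula these probabilities add up to $1$, and for every function $\varphi$,
\begin{equation}\label{CB}
\E\prod_{\xi\in\Xi}\varphi(\xi)=\det\big(\chi\varphi(\hat H)\chi\big).
\end{equation}
Taking $\varphi(\xi)=(x-\xi)/(w-\xi)$, we obtain:

\begin{cor}\label{mix}
We have $\langle h_N(\ell,a)\rangle=\E\,I(\Xi)$, where
$$I(\Xi)=\left[\frac{w^a(1-w)^{N-a}}{x^a(1-x)^{N-a}}\prod_{\xi\in\Xi}\frac{x-\xi}{w-\xi}\right].$$
\end{cor}

The average height is thus a mixture of scalar integrals with nonnegative coefficients. This is what makes uniform estimates possible.

\section{Cylindrical initial data II: the thermodynamic limit}

\subsection{The height functional}

Let $\nu$ be a positive measure on $[0,1]$ of mass $y<1$. For $\im x>0$ define, with principal logarithms,
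\begin{align*}
S_\nu(x,\tau)&=\tau\log x+(1-\tau)\log(1-x)-\int\log(\xi-x)\,d\nu(\xi),\\
\Psi_\nu(x)&=x+x(1-x)\int\frac{d\nu(\xi)}{x-\xi}=(1-y)x+\int(1-\xi)\,d\nu+\int\frac{\xi(1-\xi)}{x-\xi}\,d\nu .
\end{align*}
Values at real $x$ are limits from above. The two functions are related by
\begin{equation}\label{crit}
x(1-x)\,\partial_xS_\nu=\tau-\Psi_\nu(x).
\end{equation}
Up to an affine normalization, the following is \cite[Lemmas 2--4]{Bi}.

\begin{lemma}[Biane]\label{biane}
The map $\Psi_\nu$ is a homeomorphism from the set
$$\Big\{x:\ \im x\ge0,\ \int\frac{\xi(1-\xi)}{|x-\xi|^2}\,d\nu(\xi)\le1-y\Big\}$$
onto the closed upper half-plane, and it is conformal between the interiors.
\end{lemma}

Let $x_\nu$ be the inverse map. The second expression for $\Psi_\nu$ shows that $\im x_\nu(\tau)\ge\im\tau$. At a real point outside the support of $\nu$, the inequality in the lemma means $\Psi_\nu'(x)\ge0$.

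For $\im\tau>0$ put $\Lambda_\nu(\tau)=S_\nu(x_\nu(\tau),\tau)$. By \eqref{crit},
\begin{equation}\label{Lam}
\Lambda_\nu'=\log\frac{x_\nu}{1-x_\nu},\qquad0<\im\Lambda'_\nu<\pi,\qquad|\re\Lambda_\nu'|\le\log\Big(1+\frac1{\im\tau}\Big).
\end{equation}
Hence $\Lambda_\nu$ extends continuously to the real line.

\begin{defn}
For real $\tau$ we set $\hh(\nu,\tau)=\tau-\frac1\pi\im\Lambda_\nu(\tau)$.
\end{defn}

By \eqref{Lam}, $\hh$ is nondecreasing and $1$-Lipschitz in $\tau$.

\begin{lemma}\label{stab}
For $0<\varepsilon\le\frac12$,
$$|\hh(\nu,\tau)-\hh(\nu',\tau)|\le C\varepsilon\log\frac1\varepsilon+\frac1\pi\sup_{\im x\ge\varepsilon}\Big|\int\arg(\xi-x)\,d(\nu-\nu')(\xi)\Big| .$$
In particular $\hh$ is continuous under weak convergence of $\nu$.
\end{lemma}
\begin{proof}
By \eqref{Lam}, replacing $\tau$ by $\tau+\ii\varepsilon$ changes $\Lambda$ by at most $C\varepsilon\log(1/\varepsilon)$. Let $\nu_t=\nu'+t(\nu-\nu')$. The point $x=x_{\nu_t}(\tau+\ii\varepsilon)$ is a simple zero of $\partial_xS_{\nu_t}$, so it depends smoothly on $t$. It satisfies $\im x\ge\varepsilon$, and
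$$\partial_t\Lambda_{\nu_t}(\tau+\ii\varepsilon)=-\int\log(\xi-x)\,d(\nu-\nu').$$
Integrate over $t\in[0,1]$. The last assertion holds because the functions $\arg(\xi-x)$ with $\im x\ge\varepsilon$ are bounded and equicontinuous in $\xi$.
\end{proof}

\subsection{Average height: uniform asymptotics}

For a finite set $\Xi$ write $\nu_\Xi=\frac1N\sum_{\xi\in\Xi}\delta_\xi$. Let $\nu_{\ell,N}$ be this measure for the spectrum of $H_\ell$.

\begin{thm}\label{main}
There is an absolute constant $C$ such that, for all cylindrical initial data and all integers $N\ge2$, $0\le\ell<N$ and $0<a<N$,
$$\big|\langle h_N(\ell,a)\rangle-N\,\hh(\nu_{\ell,N},a/N)\big|\le C\log N .$$
The right side cannot be replaced by $o(\log N)$.
\end{thm}

The main term involves only $\lambda_0,\dots,\lambda_{2\ell}$, that is, the data between the central diagonal and the point of observation.

We begin with the integral $I(\Xi)$, for an arbitrary set $\Xi\subset(0,1)$ of $\ell<N$ points. The substitution $z=x/(1-x)$ preserves the upper half-plane and the form $dx\,dw/(w-x)^2$. For $0<\tau<1$ it gives
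$$\cS(z):=NS_{\nu_\Xi}(x,\tau)=N\tau\log z-\sum_{j=1}^N\log(z-z_j)+{\rm const}.$$
Here $\ell$ of the points $z_j$ are positive, and the other $N-\ell$ equal $-1$.

Call a zero $z_c$ of $\cS'$ a \emph{good saddle} if $\im z_c>0$, or if $z_c$ is real and $\cS''(z_c)\le0$. By \eqref{crit}, the latter inequality means $x(1-x)\Psi'(x)\ge0$, where $\Psi=\Psi_{\nu_\Xi}$. Given a good saddle $z_c=|z_c|e^{\ii\phi_c}$, write $z=|z_c|e^\omega$ with $\omega=u+\ii\phi$ and $|\phi|\le\pi$. Define the circle and the region
$$\mathcal C=\{u=0\},\qquad\Omega=\Big\{\cos\phi<\frac u{\sinh u}\cos\phi_c\Big\}.$$
The region $\Omega$ contains $-1$ and no positive number.

\begin{lemma}\label{contour}
There is a good saddle with $\im\cS(z_c)=N\im\Lambda_{\nu_\Xi}(\tau)$. For every good saddle:
\begin{enumerate}
\item[(a)] $\re\cS\ge\re\cS(z_c)$ on $\mathcal C$, and $\re\cS\le\re\cS(z_c)$ on $\partial\Omega$;
\item[(b)] $|z\cS'(z)|\le4N$ whenever $|z/z_c-1|\le1/(2\sqrt N)$.
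\end{enumerate}
\end{lemma}
\begin{proof}
The point $x_{\nu_\Xi}(\tau)$ is not in $\Xi$. It differs from $0$ and $1$, because $\Psi(0)=0$ and $\Psi(1)=1$. If it is nonreal or lies in $(0,1)$, it gives a good saddle. If it is negative, take instead the largest negative root of $\Psi=\tau$. If it exceeds $1$, take the smallest root exceeding $1$. At these roots $\Psi'\le0$, and $\im S_{\nu_\Xi}$ is constant on each of the two half-lines.

(a) The rational function
$$\Theta(z)=-\frac{z^2\cS'(z)}{(z-z_c)(z-\bar z_c)}$$
vanishes at infinity. It has simple poles with positive residues at the $z_j$. Its only other possible pole is a real $z_c$, with residue $-z_c^2\cS''(z_c)\ge0$. Hence $\im\Theta<0$ in the upper half-plane. Moreover
$$d\cS=-2|z_c|\,\Theta\,dP,\qquad P(\omega)=\sinh\omega-\omega\cos\phi_c .$$
Both contours lie in $\{\re P=0\}$. On their upper halves, $\re\cS$ therefore decreases exactly when $\im P$ increases.

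On $\mathcal C$, the function $\im P=\sin\phi-\phi\cos\phi_c$ increases up to $\phi_c$ and then decreases. On $\partial\Omega$, $\im P$ tends to $+\infty$ as $u\to\pm\infty$, and $P'$ vanishes only at $\ii\phi_c$. So $\im P$ increases with $|u|$ there. The lower halves follow by conjugation.

(b) Put $\theta_j=z_c/(z_c-z_j)$, so that $\sum\theta_j=N\tau$. If $z_c$ is nonreal, the imaginary part of this equation gives $\sum z_j/|z_c-z_j|^2=0$, and its real part then gives $\sum|\theta_j|^2=N\tau$. If $z_c$ is real, $\cS''(z_c)\le0$ reads $\sum\theta_j^2\le N\tau$. In both cases $|\theta_j|\le\sqrt N$ and $\sum|\theta_j|\le N$. In the stated disc we thus have $|z/(z-z_j)|\le3|\theta_j|$, and (b) follows.
\end{proof}

\begin{lemma}\label{scalar}
For $0<a<N$ we have $|I(\Xi)-N\hh(\nu_\Xi,a/N)|\le C\log N$, with an absolute constant $C$.
\end{lemma}
\begin{proof}
Take $\tau=a/N$, so that $e^{\cS}$ is rational. Use the saddle given by the first assertion of Lemma \ref{contour}, and put
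$$k(z,z')=\frac{e^{\cS(z')-\cS(z)}-1}{(z'-z)^2},\qquad Q(z)=\Res_{z'=-1}k(z,z').$$
The finite poles of $Q$ are at $0$ and $-1$. The large $w$-circle becomes a clockwise loop around $-1$, so $I(\Xi)=-\Res_0Q$. For $z\notin\partial\Omega$, the residue theorem gives
$$G(z):=\frac1{2\pi\ii}\int_{\partial\Omega}k(z,z')\,dz'=Q(z)+\cS'(z)\mathbf1_\Omega(z).$$
The integral is holomorphic at $z=-1$, so $\Res_{-1}Q=N-\ell$. Therefore
$$\frac1{2\pi\ii}\oint_{\mathcal C}G\,dz=-I(\Xi)+(N-\ell)\mathbf1_{|z_c|>1}+\frac{\im\cS(-|z_c|)-\im\cS(z_c)}\pi .$$
(If $|z_c|=1$, first indent $\mathcal C$ near $-1$, which does not change the left side.) The function $\frac1\pi\im\cS$ equals $a$ on $(-1,0)$ and $a-(N-\ell)$ on $(-\infty,-1)$. Hence
\begin{equation}\label{error}
N\hh(\nu_\Xi,\tau)-I(\Xi)=\frac1{(2\pi\ii)^2}\oint_{\mathcal C}\int_{\partial\Omega}\frac{e^{\cS(z')-\cS(z)}-1}{4\sinh^2\frac{\omega'-\omega}2}\,d\omega'\,d\omega .
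\end{equation}

Each half of $\partial\Omega$ is a graph $\phi=\phi(u)$. Its slope is at most $|b'|/\sqrt{1-b^2}$, where $b=u/\sinh u$, and this is a bounded function of $u$. Let $d$ be the distance from $\omega=\ii\phi$ to $\omega'=u'+\ii\phi'$ modulo $2\pi\ii$. By the bound on the slope,
$$d\ge c\,\delta,\qquad\delta:=|u'|+\big||\phi|-\phi_c\big| .$$
The denominator in \eqref{error} has modulus at least $cd^2$. The numerator has modulus at most $2$, by (a). If $d\le c/N$, both points lie in the disc of (b) or both in its conjugate, and the numerator is at most $CNd$. The integrand is therefore bounded by $C\min(\delta^{-2},N\delta^{-1})$. Its integral over $|\phi|\le\pi$, $u'\in\R$ is $O(\log N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It remains to compare the random set $\Xi$ of Corollary \ref{mix} with the spectrum of $H_\ell$. Let $\hat H_0=\chi\hat H\chi+(1-\chi)\hat H(1-\chi)$. The difference $\hat H-\hat H_0$ has rank at most $4$ and norm at most $1$.

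For a real function $\varphi$ bounded by $B$ on $[0,1]$, put
$$\Delta(\varphi)=\sum_{\xi\in\Xi}\varphi(\xi)-\tr\varphi(H_\ell).$$
By \eqref{CB}, $\E\,e^{\pm\Delta(\varphi)}$ is the quotient of $\det(\chi e^{\pm\varphi(\hat H)}\chi)$ by $\det(\chi e^{\pm\varphi(\hat H_0)}\chi)$. Let $\|\cdot\|_1$ be the trace norm. The inequality $|\det(1+A)|\le e^{\|A\|_1}$ and Duhamel's formula give
\begin{equation}\label{expmom}
\log\E\,e^{\pm\Delta(\varphi)}\le e^{2B}\,\|\varphi(\hat H)-\varphi(\hat H_0)\|_1 .
\end{equation}

Take $\varphi_x(\xi)=\arg(\xi-x)$ with $\im x\ge1/N$, so that $B=\pi$. The derivative of $\varphi_x$ with respect to $\im x$ is $-\re(\xi-x)^{-1}$. At height $t$ above the real axis, the resolvents of $\hat H$ and $\hat H_0$ differ by a matrix of rank at most $4$ and norm at most $\min(2/t,1/t^2)$. Hence
$$\|\varphi_x(\hat H)-\varphi_x(\hat H_0)\|_1\le\int_{1/N}^\infty4\min(2/t,1/t^2)\,dt\le C\log N,$$
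and so $\E\,e^{|\Delta(\varphi_x)|}\le N^C$.

On the half-plane $\im x\ge1/N$, the function $x\mapsto\Delta(\varphi_x)$ is $2N^2$-Lipschitz. It is bounded by $C$ for $|x|\ge2N$. Its supremum in absolute value is thus within $C$ of its maximum over a fixed set of $O(N^6)$ points. By Jensen's inequality,
$$\E\sup_{\im x\ge1/N}|\Delta(\varphi_x)|\le C\log N .$$
Lemma \ref{stab} with $\varepsilon=1/N$ now gives $N\,\E|\hh(\nu_\Xi,\tau)-\hh(\nu_{\ell,N},\tau)|\le C\log N$. With Corollary \ref{mix} and Lemma \ref{scalar}, this proves the bound. Its optimality is shown in the appendix.
\end{proof}

\subsection{Limit shape, arctic curves and phase diagram}

We say that cylindrical data have the \emph{spectral distribution} $\nn$ if the normalized eigenvalue counting measure of $H_\ell$ converges weakly to $\nn$ as $\ell\to\infty$. We use the scaled coordinates $y=\ell/N$ and $\tau=a/N$. In terms of the centered coordinates $(u,v)$ of \cite{DS}, $y=u-v$ and $1-2\tau=u+v$.

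\begin{thm}\label{shape}
The averages $\frac1N\langle h_N(\lfloor yN\rfloor,\lfloor\tau N\rfloor)\rangle$ converge for all $(y,\tau)\in(0,1)^2$ if and only if the data have a spectral distribution $\nn$. In that case
$$\frac1Nh_N(\lfloor yN\rfloor,\lfloor\tau N\rfloor)\longrightarrow\hh(y\nn,\tau)$$
uniformly, in probability. The limit shape determines $\nn$, and every probability measure $\nn$ on $[0,1]$ occurs.
\end{thm}
\begin{proof}
If $\nn$ exists, the convergence at each point follows from Theorem \ref{main} and Lemmas \ref{stab} and \ref{conc}. It is uniform because $h_N$ is Lipschitz.

We next show that $\hh(\nu,\cdot)$ on $(0,1)$ determines $\nu$. We have $\Psi_\nu(0^-)=\nu(\{0\})\ge0$ and $\Psi_\nu(-\infty)=-\infty$. For $\tau<0$, the smallest real root of $\Psi_\nu=\tau$ is therefore negative, and $\Psi'_\nu\ge0$ there. So this root is $x_\nu(\tau)$. Arguing similarly for $\tau>1$, we get
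\begin{equation}\label{outside}
x_\nu(\tau)\in\R\setminus[0,1]\qquad\text{for }\tau\in\R\setminus[0,1].
\end{equation}
The bounded harmonic function $\im\Lambda'_\nu$ thus has the boundary values $\pi$ outside $[0,1]$, and $\pi(1-\partial_\tau\hh)$ inside. These determine $\Lambda_\nu'$ up to a real constant, which is fixed by $\Lambda_\nu'\to\ii\pi$ at infinity. From $\Lambda'_\nu$ we recover $x_\nu$, then $\Psi_\nu$, and finally $\nu$ from its Stieltjes transform.

Now suppose that the averages converge. Let $\nn$ be the limit of the eigenvalue distributions of $H_\ell$ along a subsequence. Taking $N=2\ell$ along it, we see that the limit of the averages at $y=\frac12$ is $\hh(\nn/2,\tau)$. So all subsequential limits coincide.

Finally, let $\nn$ be given. Let $\lambda_p\to0$ as $p\to+\infty$ through odd values, and choose $\mu_2,\mu_4,\dots$ in $(0,1)$ equidistributed with respect to $\nn$. By \eqref{Hdef}, $H_{p,p+2}\to0$ and $H_{p,p}-\mu_{p+1}\to0$. These data have the spectral distribution $\nn$.
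\end{proof}

To describe the phases, assume that $d\sigma=\xi(1-\xi)\,d\nn$ is not zero, and put
$$K(x)=x(1-x)\int\frac{d\nn(\xi)}{x-\xi},\qquad y_*(x)=\Big(1+\int\frac{d\sigma(\xi)}{|x-\xi|^2}\Big)^{-1}.$$
By Lemma \ref{biane}, $x=x_{y\nn}(\tau)$ is the unique solution of
\begin{equation}\label{lines}
\tau=x+yK(x),\qquad\im x\ge0,\qquad y\le y_*(x).
\end{equation}
The \emph{disordered region} $\mathcal L$ is the set of $(y,\tau)\in(0,1)^2$ where $\im x>0$. A \emph{facet} is a maximal connected open subset of $(0,1)^2$ on which the limit shape is affine. A \emph{gap} is a component of $\R\setminus({\rm supp}\,\nn\cup\{0,1\})$.

\begin{thm}\label{phases}
\begin{enumerate}
\item[(i)] The region $\mathcal L$ is open, and $(y,\tau)\mapsto x$ maps it homeomorphically onto the upper half-plane. On $\mathcal L$ we have $\partial_\tau\hh=1-\frac1\pi\arg\frac x{1-x}$.
\item[(ii)] The facets are in bijection with the gaps. The facet of a gap $\mathsf G$ is
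$$\mathcal F_{\mathsf G}=\{(y,x+yK(x)):\ x\in\mathsf G,\ 0<y<y_*(x)\}\cap(0,1)^2 .$$
On it, $\hh$ equals $0$ if $x<0$, $\tau-y\,\nn([0,x])$ if $0<x<1$, and $1-y$ if $x>1$. It is separated from $\mathcal L$ by the arctic curve
\begin{equation}\label{arctic}
y=-\frac1{K'(x)},\qquad\tau=x-\frac{K(x)}{K'(x)}\qquad(x\in\mathsf G).
\end{equation}
\item[(iii)] The corner $\mathcal F_{(-\infty,0)}$ is frozen. If $(\ell/N,a/N)$ tends to one of its points, then with probability at least $1-Ce^{-cN}$ every odd face of the corresponding quadrant has $D=1$. In particular the density is exponentially small there.
\end{enumerate}
\end{thm}

In (iii) the constants depend on the data and on the sequence of points. The corner $\mathcal F_{(1,\infty)}$ is frozen as well. Indeed the reflection $q\to4N-q$ exchanges $\lambda_p$ and $\mu_p$ for even $p$, and so replaces $H$ by $1-H$ up to the signs of the off-diagonal entries.

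\begin{proof}
(i) We have $\im K(x)=-\im x/y_*(x)$. So for $\im x>0$, the number $x+yK(x)$ is real exactly when $y=y_*(x)$. The resulting map $x\mapsto(y,\tau)$ is continuous, and it is injective by the uniqueness in \eqref{lines}. It is therefore a homeomorphism onto an open set, which lies in $(0,1)^2$ by \eqref{outside}. The slope is given by \eqref{Lam}.

(ii) On a gap we have $y_*=-1/K'$, so $\partial\tau/\partial x>0$ for $y<y_*$. Hence the sets $\mathcal F_{\mathsf G}$ are open, and by uniqueness they are disjoint. The values of $\hh$ are read off from $\im S_{y\nn}$. The point \eqref{arctic} is the limit of the points of $\mathcal L$ with parameter $x+\ii\varepsilon$.

For $\mathsf G\subset(0,1)$, the condition $0<\tau<1$ is automatic by \eqref{outside}, so $\mathcal F_{\mathsf G}$ is nonempty and connected. For $x<0$ we always have $\tau<1$, while $\tau>0$ means
$$\frac1y<1+\int\frac{1-\xi}{\xi-x}\,d\nn .$$
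The right side exceeds $1/y_*(x)$ for every $x<0$. So $\mathcal F_{(-\infty,0)}$ is nonempty and connected too, and $\mathcal F_{(1,\infty)}$ is symmetric.

Conversely, let $\hh$ be affine on a connected open set $V$. By (i), $V$ does not meet the closure of $\mathcal L$. Along an open segment $y={\rm const}$ in $V$, the point $x$ sweeps an open real interval on which $\int d\sigma/(x-\xi)^2$ is bounded. There $\sigma([x-\varepsilon,x+\varepsilon])=O(\varepsilon^2)$, so $\sigma$ vanishes on the interval. The interval contains neither $0$ nor $1$, where $\partial_\tau\hh$ would jump. Thus $V$ is covered by the sets $\mathcal F_{\mathsf G}$, and it lies in one of them.

(iii) If $h_N(\ell,a)=0$, then all smaller corner sums vanish, and so $D=1$ in the quadrant. As $h_N$ is a nonnegative integer, it suffices to show that $\langle h_N(\ell,a)\rangle\le Ce^{-cN}$.

At the limit point $(y,\tau)$, the equation $\Psi_{y\nn}=\tau$ has a negative root with $\Psi_{y\nn}'>0$. So $\Psi_{y\nn}(x_*)>\tau+2\delta$ for some $x_*<0$ and $\delta>0$. Put $\tau_0=a/N$ and $\tau_1=\tau_0+\delta$. For $\varphi(\xi)=1/(x_*-\xi)$, the right side of \eqref{expmom} is bounded. By Markov's inequality, $\Psi=\Psi_{\nu_\Xi}$ satisfies $1>\Psi(x_*)>\tau_1$ outside an event of probability $Ce^{-cN}$. On that event $|I(\Xi)|\le CN$, by Lemma \ref{scalar}.

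Off that event, let $x_t\in(x_*,0)$ be the largest negative root of $\Psi=t$, for $\tau_0\le t\le\tau_1$. It gives a good saddle $\zeta_t\in(-1,0)$ for the parameter $t$. The function $\Psi$ is concave on $(-\infty,0]$ and vanishes at $0$, so $0<x_t\Psi'(x_t)\le t<1$. Hence
$$\frac d{dt}\log|\zeta_t|=\frac1{x_t(1-x_t)\Psi'(x_t)}\ge\frac1{1-x_*}=:c_0 .$$
In $I(\Xi)$, let $z$ run over the circle $|z|=|\zeta_{\tau_0}|$. Let $z'$ run over the boundary of the component containing $-1$ of the region $\Omega$ of $\zeta_{\tau_1}$. There $|z'|\ge|\zeta_{\tau_1}|\ge e^{c_0\delta}|z|$.

Let $\cS$ be the action for $\tau_0$. It differs from the action for $\tau_1$ by $-N\delta\log z$. So Lemma \ref{contour}(a) gives
\begin{align*}
\re\big(\cS(z')-\cS(z)\big)&\le\re\big(\cS(\zeta_{\tau_1})-\cS(\zeta_{\tau_0})\big)\\
&=-N\int_{\tau_0}^{\tau_1}(t-\tau_0)\,d\log|\zeta_t|\le-\tfrac12c_0\delta^2N .
\end{align*}
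Thus $|I(\Xi)|\le Ce^{-cN}$, and Corollary \ref{mix} concludes the proof.
\end{proof}

\subsection{Examples}

\begin{example}[Uniform and $m$-toroidal data]
For $\lambda_p=\frac12$, $\nn$ is the arcsine law and $K(x)=-\sqrt{x(x-1)}$. Then \eqref{arctic} is the arctic circle $y^2+(1-2\tau)^2=1$.

For $m$-toroidal data, $H$ has period $m$, so $\nn$ is supported on at most $m$ bands. The recursions $g_{p+1}=\sqrt{\mu_p/\lambda_{p+1}}\,g_p$ and $\gamma_pg_{p+1}=-\gamma_{p-1}g_{p-1}$ solve $Jg=g$ and $Jg=0$. Their solutions are bounded because $r_p$ is periodic, so $0$ and $1$ belong to the bands. There are thus at most $m-1$ inner facets, one for each open gap, in agreement with \cite{DS,Ber}. For $m=2$ the gap is $|1-2x|<\sqrt{1-16\lambda_0\mu_0\lambda_1\mu_1}$, and its endpoints are two of the cusps found in \cite{DS}.
\end{example}

\begin{example}[Random data]
If $(\lambda_{2i},\lambda_{2i+1})_{i\in\Z}$ is stationary and ergodic, then $\nn$ exists almost surely. It is deterministic, and its support is the almost sure spectrum of $H$ \cite{PF}. So there is a deterministic limit shape, with no moment assumption.

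Suppose the values $t(p,q)$, $0\le q<4$, are independent and identically distributed. Then $H$ has arbitrarily long blocks that are arbitrarily close to the uniform ones. Its spectrum is $[0,1]$, and there is no inner facet. On the other hand, an open gap survives any small perturbation in operator norm. So the facets of $m$-toroidal data persist under weak bounded cylindrical disorder that is ergodic under the shift $(m,-m)$.
\end{example}

The next example and the appendix use the canonical moments of a measure on $[0,1]$ \cite{DeS}, in the following form. Take a Jacobi matrix of size $n\le\infty$, with nonzero off-diagonal entries and spectrum in $(0,1)$. Up to the signs of those entries, it is given by \eqref{Hdef} on the sites $1,3,\dots$, for a sequence with
\begin{equation}\label{canon}
\lambda_1=0,\qquad0<\lambda_p<1\ \ (1<p\le2n),\qquad\lambda_{2n+1}=0\ \ \text{if }n<\infty .
\end{equation}

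\begin{example}[Infinitely many facets]
Take the diagonal entries $\frac12+\frac15\cos(2\pi j\vartheta)$, $j\ge1$, with $\vartheta$ irrational, and the off-diagonal entries $\frac1{10}$. Use \eqref{canon}, and reset $\lambda_p=\frac12$ for $p\le1$, which does not affect $\nn$. Since $\mu_p\lambda_{p+1}\mu_{p+1}\lambda_{p+2}=10^{-2}$ for the original sequence, all $\lambda_p$ lie in $[0.01,0.99]$.

This matrix is a rescaled almost Mathieu operator, so ${\rm supp}\,\nn$ is a Cantor set \cite{AJ}. The limit shape has infinitely many facets, with pairwise distinct slopes. Their bases form a dense subset of the diagonal $y=0$.
\end{example}

\begin{example}[Interfaces]
Theorem \ref{main} is uniform, so the data may depend on $N$. Suppose they are periodic with spectral distribution $\nn$ for $0<y<y_0$, and periodic with spectral distribution $\nn'$ for $y>y_0$. Cutting $H_\ell$ at the interface is a perturbation of bounded rank. The limit shape is therefore
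$$\hh(y\nn,\tau)\quad(y\le y_0),\qquad\hh\big(y_0\nn+(y-y_0)\nn',\tau\big)\quad(y\ge y_0).$$
Up to gauge and reflection, the model of \cite{Sh} is of this form with two $2$-periodic Jacobi matrices. The second formula is the limit shape on its smaller side. Any finite number of interfaces is handled in the same way.
\end{example}

\section{Conclusion and discussion}

\subsection{Summary and perspectives}

We have computed the average height for all cylindrical data, with an error of optimal order, and have classified the resulting limit shapes. The facets of \cite{DS} turn out to be the gaps of a Jacobi matrix, and this description needs no second period.

Outside the frozen corners, our results concern the height and its limit. We have not determined the local statistics, which are known for $m$-toroidal data \cite{Ber}. In particular we do not prove that correlations decay exponentially in the inner facets. It would be interesting to know how Anderson localization of $H$ affects the local statistics near the central diagonal.

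\subsection{Cluster algebra and y-finite tori}

Let $\mathbb L$ be a subgroup of finite index in $\{(i,j):i+j\ \text{even}\}$. Following \cite{DS}, call $\mathbb L$ \emph{y-finite} if the cluster coefficients $L/R$ take finitely many values, for all positive $\mathbb L$-periodic data. This property is what makes the generating functions of \cite{DS} rational, and a search for further examples is proposed there. Among these tori there are no others.

\begin{thm}
$\mathbb L$ is y-finite if and only if it contains $(2,2)$ or $(2,-2)$.
\end{thm}
\begin{proof}
Sufficiency follows from Lemma \ref{coef} and the symmetry $j\to-j$. For the converse, recall that by \eqref{Tsys} the ratios $y=L/R$ satisfy
\begin{equation}\label{Ysys}
y_{i,j,k+1}\,y_{i,j,k-1}=\frac{(1+y_{i+1,j,k})(1+y_{i-1,j,k})}{(1+y_{i,j+1,k}^{-1})(1+y_{i,j-1,k}^{-1})}.
\end{equation}
The arrays $(\log y)_{k=0,1}$ of $\mathbb L$-periodic data form a vector space. Two time steps define an analytic bijection $f$ of this space that fixes $0$. If $\mathbb L$ is y-finite, all orbits of $f$ are finite. By Baire's theorem and analyticity, $f$ then has finite order.

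Linearize at the uniform solution. Each character of the torus gives modes $\delta\log T=e^{\ii(Ap+Bq\pm\phi k)}$, with $A,B\in\pi\mathbb Q$ and
\begin{equation}\label{disp}
(2\cos A)(2\cos B)=2\,(2\cos\phi).
\end{equation}
Passing to $\delta\log y$ multiplies a mode by $-4\sin A\sin B$. So the eigenvalues of $df(0)$ are the numbers $e^{\pm2\ii\phi}$ for the characters with $\sin A\sin B\ne0$, and they must be roots of unity.

Suppose that $\mathbb L$ contains neither $(2,2)$ nor $(2,-2)$. A group is not the union of two proper subgroups, so some character has $e^{4\ii A}\ne1$ and $e^{4\ii B}\ne1$. Take a $2$-adic valuation for which $2$ has valuation $1$. For a root of unity $\zeta\ne\pm1$, the valuation of $1+\zeta$ is at most $\frac12$, with equality only for $\zeta=\pm\ii$. The right side of \eqref{disp} has valuation at least $1$, so $e^{2\ii A},e^{2\ii B}\in\{\pm\ii\}$.

Up to exchanging $i$ and $j$, the kernel of this character is $4\Z\times2\Z$. It contains $\mathbb L$, so it is y-finite too, and we may assume that $\mathbb L=4\Z\times2\Z$. Now $\cos\phi\in\{0,\pm\frac12\}$, so $df(0)^6=1$. An analytic map of finite order that is tangent to the identity is the identity, so $f^6=1$.

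The same then holds for the tropical limit of \eqref{Ysys}, which reads
$$\eta_{i,k+1}+\eta_{i,k-1}=\max(\eta_{i+1,k},0)+\max(\eta_{i-1,k},0)+2\min(\eta_{i,k},0),$$
with $i\in\Z/4\Z$ and $\sum_i\eta_{i,k}=0$. But for $k=0,\dots,5$ this recursion has the solution
$$0,\quad(1,0,-1,0),\quad(0,1,-2,1),\quad(1,0,-1,0),\quad0,\quad(-1,0,1,0).$$
Four time steps shift it by $i\to i+2$, and hence so do twelve. This contradicts $f^6=1$.
\end{proof}

\appendix
\section{The logarithmic error is attained}

Let $N$ be large and even, $a=N/2$ and $\ell=\lfloor\frac14\log_2N\rfloor$. We construct data for which $N\hh(\nu_{\ell,N},\frac12)=a$ and $\langle h_N(\ell,a)\rangle\le a-c\log N$.

On $\R^{2\ell}$, with coordinates indexed by $\pm k$ for $1\le k\le\ell$, let
$$B=B_0+bb^t,\qquad B_0=\diag(\pm2^{-k}),\qquad b_{\pm k}=2^{-k/2}.$$
Let $\chi$ project on the positive indices. Orthonormalize the sequences $B_0^j\chi b$ and $B_0^j(1-\chi)b$, $0\le j<\ell$, and list the first one in reverse order. In this basis $B$ is a Jacobi matrix, and $\chi$ projects on its first $\ell$ sites.

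Since $\|B\|<3$, the matrix $\hat H=\frac12+\frac18B$ has its spectrum in $(\frac18,\frac78)$. By \eqref{canon} it is a direct summand of some $H$ with $\lambda_1=\lambda_{4\ell+1}=0$. Both $\hh(\nu_{\ell,N},\frac12)$ and the right side of \eqref{exacteq} are continuous in the $\lambda_p$, so it suffices to treat this boundary case.

The eigenvalues $\theta$ of $B$ are the roots of
$$\sum_{k=1}^\ell2^{-k}\Big(\frac1{\theta-2^{-k}}+\frac1{\theta+2^{-k}}\Big)=1,$$
and the eigenvectors have the components $2^{-k/2}/(\theta\mp2^{-k})$. The left side is $O(2^\ell|\theta|)$ for $|\theta|\le2^{-\ell-1}$, so all roots have $|\theta|\ge c2^{-\ell}$.

For $1\le j<\ell$ there is a root between $-2^{-j}$ and $-2^{-j-1}$. At that root, all terms other than the nearest pole add up to $O(1)$. So the root is at distance at least $c2^{-j}$ from every pole. Its eigenvector has squared norm $O(2^j)$, to which the index $+j$ contributes at least $2^j/4$. Together with \eqref{CB}, this gives
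\begin{equation}\label{charge}
\E\,\#\{\xi\in\Xi:\xi<\tfrac12\}=\tr\big(\chi\mathbf1_{B<0}\big)\ge c\,\ell .
\end{equation}

On the other hand, $\chi B\chi\ge2^{-\ell}$ on the range of $\chi$. Hence, with $\eta=c2^{-\ell}\ge cN^{-1/4}$, the eigenvalues of $\hat H$ satisfy $|\xi-\frac12|\ge\eta$, and those of $H_\ell$ are at least $\frac12+\eta$. For $\nu=\nu_{\ell,N}$ and $|x-\frac12|\le\eta/2$, we have $\Psi_\nu(x)=x+o(\eta)$ and $\Psi_\nu'(x)=1+o(1)$. So $x_\nu(\frac12)$ is real and lies in this interval, to the left of the support of $\nu$. This gives $N\hh(\nu,\frac12)=a$.

It remains to evaluate $I(\Xi)$. Shrink the $w$-circle to two rectangles at distance $\eta/4$ around $[\frac18,\frac12-\eta]$ and $[\frac12+\eta,\frac78]$. The pole at $w=x$ contributes $a$. Then expand the $x$-circle to the line $\re x=\frac12$. Crossing the left rectangle contributes $-\#\{\xi\in\Xi:\xi<\frac12\}$.

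On the final contours, $|4w(1-w)|\le1-c\eta^2$ and $|4x(1-x)|=1+4(\im x)^2$. The remaining integral is therefore at most $(C/\eta)^{\ell+2}e^{-cN\eta^2}=o(1)$. By Corollary \ref{mix} and \eqref{charge},
$$\langle h_N(\ell,a)\rangle\le a-c\,\ell+o(1).$$
This completes the proof of Theorem \ref{main}.

\end{document}
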